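\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ka{\kappa}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\renewcommand\Pr{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand\dcut{\delta_{\square}}
\newcommand\norm[1]{\|#1\|}
\newcommand\cn[1]{\|#1\|_{\square}}
\newcommand\on[1]{\|#1\|_{1}}
\newcommand\op{o_{\mathrm p}}
\newcommand\pto{\overset{\mathrm p}{\to}}
\newcommand\bpk{\mathfrak X_{\ka}}
\newcommand\cR{\mathcal R}
\newcommand\sss{\mathcal S}

\begin{document}
\title{The cut metric and the giant component: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as, Janson and Riordan found the asymptotic size of the giant
component in a random graph with independent edges, when the scaled
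matrices of edge probabilities converge in the cut metric to an
integrable kernel. We give a short, self-contained proof of their
theorem in its full generality. We show that certain sizes are forbidden
for the set of vertices reachable from a fixed set. As the fixed set
grows, the reachable set must jump over these sizes, and the jump is the
giant component. The proof needs no count of small components, no
finite-type approximation and no sprinkling, and it gives exponential
tail bounds directly.
\end{abstract}

\section{Introduction and results}

The subject of this paper is the giant component of a sparse random
graph whose edges appear independently, with probabilities that may vary
greatly from one pair of vertices to another. Bollob\'as, Janson and
Riordan~\cite{cut} proved that its relative size tends to the survival
probability of a branching process, provided only that the scaled
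matrices of edge probabilities converge in the cut metric to an
irreducible kernel. Their theorem extends the corresponding results
in~\cite{kernels} and~\cite{QRperc}. Our purpose is to give a much
simpler proof of it.

We begin with the definitions. The symbol $A_n=(a_{uv})$ always stands
for a symmetric $n$-by-$n$ matrix with non-negative entries. The random
graph $G(A_n)$ on $[n]=\{1,\dots,n\}$ contains each edge $uv$
independently with probability
\[
 p_{uv}=\min\{a_{uv}/n,1\}.
\]
Loops play no role. The order of the $i$th largest component of a graph
$G$ is denoted by $C_i(G)$, and is $0$ if there is no such component.
Limits are taken as $n\to\infty$, possibly along a subsequence. We write
\emph{whp} for `with probability tending to $1$', $\pto$ for convergence
in probability, and $X_n=\op(b_n)$ for $X_n/b_n\pto0$.

Let $\mu$ be Lebesgue measure on $[0,1]$. (Other probability spaces are
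covered by Remark~\ref{r_space}.) A \emph{kernel} is a symmetric
integrable function $\ka:[0,1]^2\to[0,\infty)$. It is \emph{irreducible}
if the only measurable sets $D$ with $\ka=0$ a.e.\ on
$D\times D^{\mathrm c}$ are those of measure $0$ or $1$. The \emph{cut
norm}~\cite{FK} of an integrable function $W$ on $[0,1]^2$ is
\[
 \cn{W}=\sup_{|f|,|g|\le1}\Bigl|\iint f(x)W(x,y)g(y)\,dx\,dy\Bigr|.
\]
Using only indicator functions $f$ and $g$ gives an equivalent norm. Let
$\ka_{A_n}$ be the step function equal to $a_{uv}$ on
$(\frac{u-1}n,\frac un]\times(\frac{v-1}n,\frac vn]$. The \emph{cut
distance}~\cite{BCLSV} $\dcut(A_n,\ka)$ is the infimum of
$\cn{\ka_{A_n}(\tau(\cdot),\tau(\cdot))-\ka}$ over measure-preserving
bijections $\tau$ of $[0,1]$.

In the branching process $\bpk$, the types of the children of a particle
of type $x$ are the points of a Poisson process of intensity
$\ka(x,y)\,dy$, and different particles reproduce independently. Let
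$\rho_\ka(x)$ be the probability that a single particle of type $x$ has
descendants in every generation, and let $\rho(\ka)=\int\rho_\ka$.
Finally, put
\[
 T_\ka f(x)=\int_0^1\ka(x,y)f(y)\,dy,
\]
and let $\norm{T_\ka}\in[0,\infty]$ be the norm of this operator on
$L^2$.

\subsection{Main results}

The following is the main theorem of~\cite{cut}, where it is also
Theorem~1.1.

\begin{theorem}\label{th1}
Suppose that $\dcut(A_n,\ka)\to0$ for a kernel $\ka$, and write
$G_n=G(A_n)$. Then $C_1(G_n)/n\le\rho(\ka)+\op(1)$. When $\ka$ is
irreducible,
\[
 C_1(G_n)/n\pto\rho(\ka)\qquad\text{and}\qquad C_2(G_n)=\op(n).
\]
\end{theorem}

Beyond basic measure theory, our proof uses only Hoeffding's inequality
and weak-$*$ compactness. With small changes it gives the other results
of \cite[Subsection~1.1]{cut} as well. The first of these locates the
threshold without assuming irreducibility. Together with
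Theorem~\ref{th1} applied to $c\ka$, it is \cite[Theorem~1.2]{cut}.

\begin{theorem}\label{th2}
Suppose that $\dcut(A_n,\ka)\to0$ for a kernel $\ka$, and fix $c>0$.
\begin{itemize}
\item[\textup{(a)}] If $c\norm{T_\ka}\le1$, then $C_1(G(cA_n))=\op(n)$.
\item[\textup{(b)}] If $c\norm{T_\ka}>1$, then there is an $\alpha>0$
such that $C_1(G(cA_n))\ge\alpha n$ whp. For bounded $\ka$, any
$\alpha<(c\norm{T_\ka}-1)/(c\sup\ka)$ will do.
\end{itemize}
\end{theorem}

The next statement contains both the stability theorem and the tail
bounds of \cite[Theorems~1.3 and~1.4]{cut}.

\begin{theorem}\label{th3}
For each irreducible kernel $\ka$ and each $\eps>0$ there is a
$\delta>0$ with the following property. If $n\ge1/\delta$ and
$\dcut(A_n,\ka)\le\delta$, then with probability at least
$1-e^{-\delta n}$ we have
\[
 |C_1(G')-\rho(\ka)n|\le\eps n\qquad\text{and}\qquad C_2(G')\le\eps n
\]
for all graphs $G'$ that arise from $G(A_n)$ by removing up to
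$\delta n$ vertices and then inserting or removing up to $\delta n$
edges.
\end{theorem}

We discuss earlier work in the next subsection, and give the proofs in
Section~\ref{sec_proof}.

\subsection{Relationship to earlier work}

The proof of Theorem~\ref{th1} in \cite[Subsections~2.1--2.4]{cut}
develops the method of Bollob\'as, Borgs, Chayes and
Riordan~\cite{QRperc}, who treated the bounded case. It has four stages.
Large entries of $A_n$ are removed by an argument with matchings.
Certain integrals indexed by trees are shown to be Lipschitz in the cut
norm. The components of each fixed order are counted by first and second
moments. Finally, the large components are merged by sprinkling, using a
lemma on disjoint paths between large sets. Local convergence alone
cannot replace the last stage; van der Hofstad~\cite{vdH} identifies the
extra condition that has to be verified.

Here the first stage becomes a few lines with random signs, and the
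other three are not needed. In return, we learn nothing about the number
of components of a given order. We also do not consider the hypergraphs
of \cite[Section~3]{cut}.

Several of our ingredients are old. Lemma~\ref{l_sellke} is the
threshold construction of Sellke~\cite{Sellke}. Representations of this
kind were used to find the final size of Reed--Frost epidemics with one
or finitely many types by Scalia-Tomba~\cite{ST85,ST86}; see also
Neal~\cite{Neal}. These are the closest precursors of
Lemma~\ref{l_key}. Exposing the components one after another, and
recognizing the giant as one long step, is familiar from the exploration
processes of Martin-L\"of~\cite{ML} and Karp~\cite{Karp}; see
\cite{BRwalk,JL}. The symmetry argument in Lemma~\ref{l_fix} adapts the
uniqueness proof in \cite[Section~5]{kernels}, and has a well-known
analogue for elliptic equations~\cite{BO}. Random signs are the standard
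route to Littlewood's mixed-norm inequality~\cite{Littlewood}, a weak
form of which appears in Lemma~\ref{l_q}.

Fixed-point equations for the set reached from given seeds also occur in
the work of Detering and Lin~\cite{DL} on bootstrap percolation with
continuous kernels, and in that of Ma and Sun~\cite{MS} on Gaussian
fluctuations for bounded kernels. The latter takes the law of large
numbers for the giant as an input. Weak-$*$ limits are used in
\cite[Subsection~1.4]{cut} to study the continuity of $\rho$, and the
obstacle met there is that the limit might be zero.

The contribution of this paper is to apply weak-$*$ limits to the
reachable sets themselves, with seed sets of arbitrary size. We can then
choose the seeds so that the limit is not zero. For large seed sets the
limit satisfies only an inequality, but that turns out to be enough.

\section{Proofs of Theorems \ref{th1}--\ref{th3}}\label{sec_proof}

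Write $T=T_\ka$, and for measurable $f:[0,1]\to[0,1]$ let
\[
 \Phi f=1-e^{-Tf}.
\]
For $S\subseteq[n]$, let $R(S)$ be the set of vertices in those
components of $G_n=G(A_n)$ that meet $S$.

The plan is as follows. In Subsection~\ref{ss_large} we show that
$\Phi\one_R$ approximates the probability that a vertex has a neighbour
in a given set $R$. In Subsection~\ref{ss_fix} we compare the solutions
of $f\le\Phi f$ and of $f\ge\Phi f$ with $\rho_\ka$. In
Subsection~\ref{ss_union} we show that limits of the sets $R(S)$ satisfy
$f\ge\Phi f$, with equality when $S$ is small. Theorem~\ref{th1} follows
in Subsection~\ref{ss_giant}. The last two subsections adapt the
argument to Theorems~\ref{th2} and~\ref{th3}.

Assume that $\dcut(A_n,\ka)\to0$. Then for each $n$ we may fix a
partition of $[0,1]$ into sets $I_1,\dots,I_n$ of measure $1/n$ so that
the kernel $\ka_n$ equal to $a_{uv}$ on $I_u\times I_v$ satisfies
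$d_n=\cn{\ka_n-\ka}\to0$. We identify the vertex $v$ with the set $I_v$.
Thus functions on $[n]$ are functions on $[0,1]$, and a set
$R\subseteq[n]$ has measure $|R|/n$. Writing $T_n=T_{\ka_n}$, the
definition of the cut norm gives
\begin{equation}\label{cut}
 \on{T_ng-Tg}\le d_n\qquad\text{whenever }|g|\le1.
\end{equation}
The function $\lambda=T1$ is integrable, and so finite a.e. Relations
between functions are understood to hold almost everywhere.

\subsection{Large edge weights}\label{ss_large}

For $R\subseteq[n]$ and $v\in[n]$, set
\[
 q_R(v)=1-\prod_{u\in R}(1-p_{uv}).
\]
For $v\notin R$, this is the probability that $v$ has a neighbour in
$R$.

\begin{lemma}\label{l_q}
We have $\max_{R\subseteq[n]}\on{q_R-\Phi\one_R}\to0$.
\end{lemma}

\begin{proof}
Let $m(v)=\max_u a_{uv}/n$. Fix $R$ and $v$, and write $m=m(v)$,
$P=1-q_R(v)$ and $s=T_n\one_R(v)=\sum_{u\in R}a_{uv}/n$. Then
\[
 P\le e^{-s}\le P+m.
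\]
Only the second inequality with $m<1$ needs comment. For $0\le b\le m$
we have $1-b\ge e^{-b/(1-m)}$, so $e^{-s}\le P^{1-m}\le(1-m)P+m$. Since
$s\mapsto e^{-s}$ is $1$-Lipschitz on $[0,\infty)$, it follows from
\eqref{cut} that $\on{q_R-\Phi\one_R}\le\on{m}+d_n$ for every $R$.

It remains to show that $\on{m}\to0$. Let $\xi(1),\dots,\xi(n)$ be
independent uniform signs. Averaging first over the sign of a largest
term in $T_n\xi(v)=\sum_u\xi(u)a_{uv}/n$, we see that
$m(v)\le\E|T_n\xi(v)|$. Hence, by \eqref{cut},
\[
 \on{m}\le d_n+\int_0^1\E|T\xi(x)|\,dx.
\]
If $\lambda(x)<\infty$, then $\ka(x,\cdot)$ is integrable, so
\[
 \E|T\xi(x)|^2=\sum_u\Bigl(\int_{I_u}\ka(x,y)\,dy\Bigr)^2
 \le\lambda(x)\max_u\int_{I_u}\ka(x,y)\,dy\to0,
\]
because each $I_u$ has measure $1/n$. As $|T\xi|\le\lambda$, dominated
convergence finishes the proof.
\end{proof}

\subsection{The survival equation}\label{ss_fix}

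By induction and Poisson thinning, $(\Phi^t1)(x)$ is the probability
that a particle of type $x$ has a descendant $t$ generations later.
Therefore $\Phi^t1\downarrow\rho_\ka$, and $\rho_\ka=\Phi\rho_\ka$ by
dominated convergence. In particular, $\rho_\ka\le1-e^{-\lambda}<1$.

\begin{lemma}\label{l_fix}
Let $f:[0,1]\to[0,1]$ be measurable.
\begin{itemize}
\item[\textup{(i)}] If $f\le\Phi f$, then $f\le\rho_\ka$.
\item[\textup{(ii)}] If $f\ge\Phi f$, then $\ka=0$ on
$\{f=0\}\times\{f>0\}$, and $f\ge\rho_\ka$ on $\{f>0\}$. In particular,
if $\ka$ is irreducible, then $f=0$ or $f\ge\rho_\ka$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds since $\Phi$ is monotone: $f\le\Phi^tf\le\Phi^t1$ for all
$t$.

In (ii), we have $Tf=0$ on $\{f=0\}$, which gives the first assertion.
Write $r=\rho_\ka$ and $E=\{0<f<r\}$. On $E$ we have $Tr=-\log(1-r)$ and
$Tf\le-\log(1-f)$. Since $-\log(1-s)/s$ is strictly increasing on
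$(0,1)$, it follows that $f\,Tr-r\,Tf>0$ on $E$. On the other hand,
\[
 \int_E(f\,Tr-r\,Tf)
 =\int_E\int_0^1\ka(x,y)\bigl(f(x)r(y)-r(x)f(y)\bigr)\,dy\,dx\le0.
\]
Indeed, the integral over $E\times E$ vanishes by the symmetry of $\ka$.
If $x\in E$ and $y\notin E$, then either $f(y)=0$, in which case
$\ka(x,y)=0$, or $f(y)\ge r(y)$, in which case $f(x)r(y)\le r(x)f(y)$.
Hence $\mu(E)=0$.
\end{proof}

\subsection{Unions of components}\label{ss_union}

We first recall how to generate $R(S)$ using one random variable for
each vertex. Let $U(1),\dots,U(n)$ be independent and uniform on
$(0,1)$.

\begin{lemma}\label{l_sellke}
For each $S\subseteq[n]$ there is a set $R^*\subseteq[n]$, determined by
$U$ and distributed as $R(S)$, such that
\begin{equation}\label{thr}
 R^*=S\cup\{v:U(v)<q_{R^*}(v)\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B_{-1}=\emptyset$ and $B_{t+1}=S\cup\{U<q_{B_t}\}$, so that
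$B_0=S$. Since $q_R$ is increasing in $R$, the sets $B_t$ increase to a
set $R^*$ satisfying \eqref{thr}.

Conditioning on $B_0,\dots,B_t$ imposes a separate condition on each
$U(v)$, and for $v\notin B_t$ this condition is
$U(v)\ge q_{B_{t-1}}(v)$. Thus the vertices $v\notin B_t$ stay outside
$B_{t+1}$ independently, with probabilities
\[
 \frac{1-q_{B_t}(v)}{1-q_{B_{t-1}}(v)}
 =\prod_{u\in B_t\setminus B_{t-1}}(1-p_{uv}).
\]
The balls of radius $t=0,1,\dots$ around $S$ in $G_n$ grow by exactly
the same rule, and their union is $R(S)$.
\end{proof}

Call an event, depending on $n$, \emph{exponentially unlikely} if for
some $\gamma>0$ its probability is at most $e^{-\gamma n}$ for all large
$n$. Say that sets $R_n$ \emph{converge weakly} to $f$ if
$\int_{R_n}g\to\int fg$ for every $g\in L^1$. By weak-$*$ compactness,
any sequence of measurable subsets of $[0,1]$ has a subsequence
converging weakly to some $f:[0,1]\to[0,1]$.

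The next lemma is the main step of the proof.

\begin{lemma}\label{l_key}
Let $S_n\subseteq[n]$, and let $\cR_n$ be a family of subsets of $[n]$,
both deterministic. Suppose that the event $R(S_n)\in\cR_n$ is not
exponentially unlikely. Then, along some subsequence, there are sets
$R_n\in\cR_n$ converging weakly to a function $f$ with $f\ge\Phi f$. If
$|S_n|=o(n)$, then $f=\Phi f$.
\end{lemma}

\begin{proof}
We start by choosing one well-distributed value of $U$ for each $n$ in a
subsequence. List all pairs $(J,t)$, where $J\subseteq[0,1]$ is an
interval with rational endpoints and $t\in(0,1)$ is rational. For each
pair,
\[
 \mu(J\cap\{U<t\})=\sum_v\mu(J\cap I_v)\one_{\{U(v)<t\}}
\]
has mean $t\mu(J)$, and is a sum of $n$ independent variables with
values in $[0,1/n]$. By Hoeffding's inequality~\cite{Hoeffding}, it
deviates from its mean by more than $1/k$ with probability at most
$2e^{-2n/k^2}$.

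Let $R^*$ be given by Lemma~\ref{l_sellke} with $S=S_n$. By hypothesis,
for every $k$ there are arbitrarily large $n$ with
$\Pr(R^*\in\cR_n)>2ke^{-2n/k^2}$. For such an $n$, some value $U_n$ of
$U$ produces a set $R_n=R^*\in\cR_n$ and has deviation at most $1/k$ for
each of the first $k$ pairs. Choose one such $n$ for each $k$, in
increasing order. Along this subsequence,
\begin{equation}\label{equi}
 \mu(E\cap\{U_n<t\})\to t\mu(E)
\end{equation}
for all rational $t\in(0,1)$ and all intervals $E$ with rational
endpoints. By approximation, \eqref{equi} holds for all measurable $E$.
There is no randomness in the rest of the proof.

Pass to a subsequence along which $R_n$ converges weakly, to $f$, say.
Since $\ka(x,\cdot)\in L^1$ for a.e.\ $x$, we have $T\one_{R_n}\to Tf$
a.e., and so $\Phi\one_{R_n}\to\Phi f$ in $L^1$. By Lemma~\ref{l_q}, the
functions $q_n=q_{R_n}$ also tend to $\Phi f$ in $L^1$. After passing to
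a further subsequence, they do so a.e.

Let $t\in(0,1)$ be rational, and let $E=\{f<t<\Phi f\}$. Then $q_n>t$ on
all of $E$ except a set of measure $o(1)$. By \eqref{thr}, $R_n$
contains $\{U_n<t<q_n\}$, so \eqref{equi} gives
\[
 \int_Ef=\lim\mu(E\cap R_n)\ge t\mu(E).
\]
As $f<t$ on $E$, this forces $\mu(E)=0$. Since $t$ was arbitrary,
$f\ge\Phi f$.

Suppose now that $\mu(S_n)\to0$, and take instead $E=\{\Phi f<t<f\}$.
Then $\mu(E\cap\{q_n\ge t\})\to0$, while
$R_n\subseteq S_n\cup\{U_n<t\}\cup\{q_n\ge t\}$ by \eqref{thr}. Hence
$\int_Ef\le t\mu(E)$, and again $\mu(E)=0$. Thus $f\le\Phi f$.
\end{proof}

\subsection{The giant component: proof of Theorem \ref{th1}}
\label{ss_giant}

We shall use the union bound in the following form. If an event is not
exponentially unlikely and is covered by $e^{o(n)}$ events, then the
most probable of these is not exponentially unlikely either.

\begin{proof}[Proof of Theorem~\ref{th1}]
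Write $\rho=\rho(\ka)$ and $C_i=C_i(G_n)$, and fix $\eps>0$. We first
claim that the event
\begin{equation}\label{upper}
 C_1+C_2\ge(\rho+\eps)n
\end{equation}
is exponentially unlikely. Suppose not. The two largest components
together form a set $R(S)$ with $1\le|S|\le2$, and there are at most
$n^2$ such $S$. So there are deterministic sets $S_n$ with $|S_n|\le2$
for which the event $|R(S_n)|\ge(\rho+\eps)n$ is not exponentially
unlikely. Lemma~\ref{l_key} now gives a function $f$ with $f=\Phi f$ and
$\int f\ge\rho+\eps$, contradicting Lemma~\ref{l_fix}(i).

Next we claim that if $\ka$ is irreducible, then the event
\begin{equation}\label{lower}
 C_1\le(\rho-2\eps)n
\end{equation}
is exponentially unlikely. Suppose not; in particular, $\rho>2\eps$.
Each step of the chain
\[
 \emptyset\subseteq R([1])\subseteq R([2])\subseteq\dots
 \subseteq R([n])=[n]
\]
adds at most one component. So when \eqref{lower} holds, the first $j$
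with $|R([j])|\ge\eps n$ satisfies
\begin{equation}\label{gap}
 \eps n\le|R([j])|\le(\rho-\eps)n.
\end{equation}
There are only $n$ values of $j$, so for some deterministic $j=j(n)$ the
event \eqref{gap} is not exponentially unlikely. Lemma~\ref{l_key} now
gives a function $f$ with $f\ge\Phi f$ and $\eps\le\int f\le\rho-\eps$,
contradicting Lemma~\ref{l_fix}(ii).

The first claim gives the upper bound on $C_1$ for every kernel. If
neither \eqref{upper} nor \eqref{lower} holds, then
$|C_1-\rho n|\le2\eps n$ and $C_2\le3\eps n$. As $\eps$ was arbitrary,
the theorem follows.
\end{proof}

\begin{remark}\label{r_space}
In~\cite{cut} the kernel may be defined on any probability space
$(\sss,\mu)$, with $\dcut(A_n,\ka)$ an infimum of cut norms over
couplings of $\mu$ with the uniform measure on $[n]$. The same proof
applies. Each such coupling is realized by a partition
$I_1,\dots,I_n$ of $\sss\times[0,1]$: cut the fibre over $x$ into
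intervals whose lengths are the conditional probabilities of
$1,\dots,n$ given $x$. Regard $\ka$ as a kernel on $\sss\times[0,1]$
that ignores the extra coordinate. This preserves the cut norms and
$\rho(\ka)$. It also preserves irreducibility unless $\ka=0$, when only
the upper bound is needed. Finally, restrict to a countably generated
$\sigma$-field for which $\ka$ and all the chosen partitions are
measurable, and in Lemma~\ref{l_key} let $J$ run over a countable
generating algebra.
\end{remark}

\subsection{Reducible kernels: proof of Theorem \ref{th2}}

To express the threshold in terms of $\norm{T_\ka}$ we quote three
analytic facts from \cite[Theorem~6.2, Remark~5.14 and
Lemma~5.17]{kernels}. First, $\rho(\ka)>0$ if and only if
$\norm{T_\ka}>1$. Second, if $\ka$ is bounded and $\norm{T_\ka}>1$, then
$\rho(\ka)\ge(\norm{T_\ka}-1)/\sup\ka$. Third, there is a finite or
countable family of disjoint sets $D_i$ of positive measure such that
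$\ka$ is irreducible on each $D_i$ and vanishes outside
$\bigcup_iD_i\times D_i$.

\begin{proof}[Proof of Theorem~\ref{th2}]
Replacing $A_n$ and $\ka$ by $cA_n$ and $c\ka$, we may take $c=1$. Part
(a) follows from Theorem~\ref{th1} and the first fact.

For (b), let $\ka^{(i)}=\ka\one_{D_i\times D_i}$, so that
$\rho(\ka^{(i)})=\int_{D_i}\rho_\ka$ and
$\norm{T_\ka}=\sup_i\norm{T_{\ka^{(i)}}}$. By the first two facts, it is
enough to show that $C_1(G_n)>(\rho(\ka^{(i)})-2\eps)n$ whp for each $i$
and each $\eps>0$. If this fails, repeat the argument for \eqref{lower}
with $\mu(R([j])\cap D_i)$ in place of $|R([j])|/n$. This quantity rises
from $0$ to $\mu(D_i)\ge\rho(\ka^{(i)})$ in steps of at most
$C_1(G_n)/n$. We obtain a function $f$ with $f\ge\Phi f$ and
\[
 \eps\le\int_{D_i}f\le\rho(\ka^{(i)})-\eps.
\]
But $\ka$ is irreducible on $D_i$, so Lemma~\ref{l_fix}(ii) shows that
$f=0$ on $D_i$ or $f\ge\rho_\ka$ on $D_i$, a contradiction.
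\end{proof}

\subsection{Stability and tail bounds: proof of Theorem \ref{th3}}

Since our bounds are exponential, they survive a union bound over all
sets of $o(n)$ vertices.

\begin{proof}[Proof of Theorem~\ref{th3}]
Suppose that the assertion fails for $\delta=1/k$, for every $k$. The
counterexamples give, along a subsequence, matrices $A_n$ with
$\dcut(A_n,\ka)\to0$ and numbers $s_n=o(n)$ for which the following
event is not exponentially unlikely: some graph $G'$, obtained from
$G_n$ by removing up to $s_n$ vertices and changing up to $s_n$ edges,
satisfies
\[
 C_1(G')+C_2(G')\ge(\rho(\ka)+\eps/2)n
 \qquad\text{or}\qquad
 C_1(G')\le(\rho(\ka)-\eps/2)n.
\]
We show that both alternatives are in fact exponentially unlikely.

The two largest components of $G'$ lie in $R(S)$, where $S$ consists of
a vertex from each and the ends of the inserted edges. As
$|S|\le2s_n+2$, there are $e^{o(n)}$ possibilities for $S$. The argument
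for \eqref{upper} therefore applies to the first alternative.

For the second, note that $G'$ contains $G_n-X$ for some set $X$ of at
most $2s_n$ vertices. There are $e^{o(n)}$ such sets, so it suffices to
consider one deterministic set $X_n$ for each $n$. Let $A_n'$ be $A_n$
with the rows and columns indexed by $X_n$ set to zero. Then
$C_1(G_n-X_n)$ is distributed as $C_1(G(A_n'))$. With
$h=1-\one_{X_n}$, the kernel $\ka_n'(x,y)=h(x)\ka_n(x,y)h(y)$
representing $A_n'$ satisfies
\[
 \cn{\ka_n'-\ka}\le d_n+2\int_{X_n}\lambda\to0.
\]
The claim about \eqref{lower}, applied to $(A_n')$ with $\eps/4$ in
place of $\eps$, completes the proof.
\end{proof}

\end{document}
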